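# Learning the regularity of a random field from one realization, with application to efficient kriging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kriging is optimal when the covariance is known, but in applications the covariance is estimated from the very realization to be predicted. We show that, under fixed-domain asymptotics, this costs nothing to first order, even if the smoothness is unknown and no parametric model is correct. The field is Gaussian with a regularly varying spectral density. It is observed at irregular sites in a cube of any dimension, with or without measurement errors. We learn its regularity from mean squared increments at three scales and plug the estimate into a Matérn predictor. This predictor is asymptotically as accurate as the one that knows the true covariance, uniformly over linear functionals of the field. Its pointwise prediction intervals have asymptotically exact coverage. The same holds for any suitably consistent estimator. Regular variation cannot be replaced by two-sided power bounds.

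## 1 Introduction

Spatial data often consist of one realization of a random field, recorded at many sites of a bounded region. The usual practice is to choose a family of covariances, estimate its parameters, and compute kriging predictions and their variances as if the fitted covariance were true. The family is rarely correct, and some of its parameters cannot be estimated consistently. Whether this plug-in method is asymptotically optimal is a basic question, discussed by Stein [25, Chapter 6] and by Putter and Young [18].

To be specific, let $D=[0,1]^d$ and let $Z$ be a centered stationary Gaussian field with covariance $\int e^{i\omega\cdot(x-y)}f(\omega)\,d\omega$. At distinct sites $x_1,\dots,x_n\in D$, which may change with $n$, we observe
$$Y_i=Z(x_i)+\varepsilon_i,\qquad 1\le i\le n. \tag{1}$$
The errors are independent $N(0,\tau^2)$ variables, and the *nugget* $\tau^2\ge0$ is unknown. We wish to predict $Z(\psi)=\int Z\,d\psi$, where $\psi$ is a finite signed measure on $D$. This covers point values, block averages and contrasts. The benchmark is the predictor that knows $(f,\tau)$, and its risk:
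$$Z^*(\psi)=\mathbb E[Z(\psi)\mid Y],\qquad v(\psi)=\mathbb E\{Z(\psi)-Z^*(\psi)\}^2 .$$
We write $x$ for $\psi=\delta_x$. The working models are the Matérn spectral densities
$$g_\theta(\omega)=\phi\,(\alpha^2+|\omega|^2)^{-\beta-d/2}\quad\text{with nugget }\sigma^2,\qquad\theta=(\beta,\alpha,\phi,\sigma^2).$$
Let $Z_\theta(\psi)$ and $v_\theta(\psi)$ be the kriging predictor and the kriging variance computed under $\theta$.

A *fixed* working model is well understood. It is asymptotically optimal if $g_\theta/f$ has a positive limit at infinity [23, 24], and Kirchner and Bolin [11] give necessary and sufficient conditions. In the Matérn family these results require the exact smoothness. For an *estimated* model, [18] proves efficiency when the estimated and true laws are contiguous, while [8, 14] treat a correctly specified Matérn model of known smoothness. With a wrong or estimated smoothness, there are rates of convergence [28, 29] and results on prediction variances [19]. To our knowledge, asymptotic efficiency with unknown smoothness and no correct parametric model has remained open.

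Our first aim is to estimate the few features of $f$ that matter for prediction. We use the idea of Golovkine, Klutchnikoff and Patilea [6], who learn the regularity of replicated noisy curves without a model. They average squared increments over the replicates, remove the noise by differences between three scales, take a logarithmic ratio, and plug the result into a smoother. They also note that blocks of a single path can serve as replicates. Their smoother is optimal in rate up to logarithmic factors.

Our second aim is to show that this strategy attains the benchmark with constant one. The difficulty is that $f/g_\theta$ is in general unbounded, or not bounded away from zero, for every $\theta$. We prove that the kriging projector is almost diagonal with respect to dyadic frequency bands, uniformly in $n$. Therefore only the variation of $f/g_\theta$ between nearby bands affects efficiency, and mere consistency of the smoothness estimate suffices.

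Section 2 defines the estimators and gives their concentration. Section 3 contains the results on kriging and shows that some condition like regular variation is needed. The proofs are in the Appendix.

## 2 Regularity estimation

We first explain the construction, and then state the assumptions and the concentration result.

### 2.1 The methodology

Suppose that $f(\omega)\sim F(|\omega|)$ at infinity, where $F$ is regularly varying of index $-(2\nu+d)$. We call $\nu$ the *regularity* of the field. Given an upper bound $\bar\nu>\nu$, set $p=\lceil\bar\nu+d/2\rceil+1$. For $0\le j\le m$, partition $D$ into $2^{jd}$ dyadic cubes. The finest level $m$ is specified in Section 2.2.

For such a cube $I$, with side $r$ and center $y$, let $\pi_I(x)=\{(x-y)_1/r\}^p$, where the subscript denotes the first coordinate. Regress the values of $\pi_I$ at the sites in $I$ on the polynomials of degree less than $p$. Let $c_I\in\mathbb R^n$ be the residual, extended by zeros and normalized to unit length. Then $c_I^\top Y$ is an increment of order $p$ at scale $r$. Define
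$$\widehat T_j=2^{-jd}\sum_I(c_I^\top Y)^2,\qquad S_j(g)=2^{-jd}\sum_I\int\Big|\sum_ic_{I,i}e^{i\omega\cdot x_i}\Big|^2g(\omega)\,d\omega ,$$
where the sums run over the cubes of level $j$. The mean of $\widehat T_j$ is $T_j=\tau^2+S_j(f)$, and $S_j(f)$ is of order $nF(2^j)$.

Differences of the $T_j$ are thus free of the nugget, and their ratios reveal $\nu$. The constants in $S_j(f)$ depend on the layout of the sites, so we let the ratio between scales diverge. With $L=\lceil\log\log n\rceil$, put
$$\widehat J=\max\{j\le m:\widehat T_j\ge2\widehat T_m\},\qquad \widehat\sigma^2=\widehat T_m\,\mathbf 1\{\widehat J<m-L\},$$
$$\widehat\nu=\frac1{2L\log2}\log\frac{\widehat T_{\widehat J-2L}-\widehat T_{\widehat J-L}}{\widehat T_{\widehat J-L}-\widehat T_{\widehat J}}-\frac d2,\qquad 
\widehat\phi=\frac{\widehat T_{\widehat J}-\widehat\sigma^2}{S_{\widehat J}\big((1+|\cdot|^2)^{-\widehat\nu-d/2}\big)}. \tag{2}$$
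Our estimator is $\widehat\theta=(\widehat\nu,1,\widehat\phi,\widehat\sigma^2)$. If a quantity is undefined, or if $\widehat\nu\le0$, we set $\widehat\theta=(1,1,1,1)$. The procedure does not need to know whether a nugget is present.

Estimating smoothness from increments is classical [7, 9], and [16, 17] treat irregular sites. Selecting the level at which the signal meets the noise is an idea of Gloter and Hoffmann [5]. For likelihood and Bayesian estimation of covariance parameters, see [12, 15, 21, 27]. Our estimator is designed to work under a weak assumption on $f$, and we make no claim that its rate is optimal.

### 2.2 Concentration of the estimators

Let $A\ge1$ be a constant. We impose the following conditions.

**(H1)** The data follow (1), the errors are independent of $Z$, and $f$ and $\tau$ do not depend on $n$.

**(H2)** The density $f$ is even, and bounded away from zero and infinity on bounded sets. Moreover, $f(\omega)/F(|\omega|)\to1$ as $|\omega|\to\infty$, where $F$ is regularly varying of index $-(2\nu+d)$ and $0<\nu<\bar\nu$.

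**(H3)** For some $r_n$ with $n^{-1/d}\le r_n\le An^{-1/d}\log n$, every cube in $D$ of side $r\ge r_n$ contains between $nr^d/A$ and $Anr^d$ sites.

**(H4)** If $\tau=0$, then $r_n\le An^{-1/d}$ and $\min_{i\ne k}|x_i-x_k|\ge n^{-1/d}/A$.

Condition (H2) covers the Matérn family and the powered exponential family with exponent below 2. It also allows slowly varying factors, such as powers of $\log|\omega|$, and it prescribes no rate. We may take $F$ bounded away from zero and infinity on bounded subsets of $[1,\infty)$. Conditions (H3) and (H4) hold for quasi-uniform designs. When $\tau>0$, they also hold almost surely, for large $n$, for independent sites with a density bounded above and below.

There is $C_0=C_0(p,d)$ such that any polynomial $\pi$ of degree at most $p$ satisfies $|\pi|\ge\frac12\sup_I|\pi|$ on some subcube of $I$ of relative side $1/C_0$. Let $m$ be the largest integer with $2^{-m}\ge C_0r_n$. By (H3), every dyadic cube $I$ of level $j\le m$ contains $n_I\asymp n2^{-jd}$ sites and satisfies
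$$\sum_{x_i\in I}\pi(x_i)^2\ge c\,n_I\sup_I\pi^2\qquad\text{whenever }\deg\pi\le p. \tag{3}$$

The *resolution* of the data is $h=2^{-J}$, where
$$J=m\ \text{ if }\tau=0,\qquad J=\min\{j\ge0:nF(2^j)\le\tau^2\}\ \text{ if }\tau>0 .$$
If $\tau>0$, then $nF(1/h)\asymp\tau^2$ and $h=n^{-1/(2\nu+d)+o(1)}$, so that $m-J\ge c\log n$ for large $n$.

Let $\Theta_n(\epsilon)$ be the set of $\theta$ such that
$$|\beta-\nu|\le\epsilon,\qquad A^{-1}\le\alpha\le A,\qquad\Big|\log\frac{\phi h^{2\beta+d}}{F(1/h)}\Big|\le\epsilon ,$$
and such that $\sigma=0$ if $\tau=0$, while $|\log(\sigma^2/\tau^2)|\le\epsilon$ if $\tau>0$. These models have nearly the right slope and nugget, and nearly the right height at the single frequency $1/h$.

**Theorem 1.** *Under (H1)–(H4), there is $c>0$ such that, for every $\epsilon>0$ and all sufficiently large $n$,*
$$\mathbb P\{\widehat\theta\notin\Theta_n(\epsilon)\}\le\exp(-n^c).$$

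## 3 Adaptive optimal kriging

We first treat nonrandom working models, then a generic estimator, and finally the estimator of Section 2.

### 3.1 Kriging with estimated parameters

Set $V_n=h^{-d}F(1/h)$. Fix $c_0>0$. Let $D_n=D$ if $\tau>0$, and let $D_n$ be the set of $x\in D$ at distance at least $c_0n^{-1/d}$ from the sites if $\tau=0$.

**Theorem 2.** *Assume (H1)–(H4). There are $\epsilon_0,C,c>0$ such that the following holds for each $\epsilon\in(0,\epsilon_0]$, all $n\ge n_0(\epsilon)$ and all $\theta\in\Theta_n(\epsilon)$. For every finite signed measure $\psi$ on $D$,*
$$\mathbb E\{Z_\theta(\psi)-Z(\psi)\}^2\le(1+C\epsilon^2)\,v(\psi). \tag{4}$$
*Moreover, $|v_\theta(x)-v(x)|\le C\epsilon V_n$ on $D$, and $v(x)\ge cV_n$ on $D_n$.*

The loss in (4) is quadratic in the smoothness error and carries no factor $\log n$. Regularly varying spectra were used by Stein [26] to study screening on lattices. Theorem 2 does not conflict with the necessary conditions of [11], which concern all dense designs and also the presumed variances of all predictands.

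An estimated parameter depends on the data used for prediction. The next result shows that no sample splitting is needed.

**Theorem 3.** *Assume (H1)–(H4), and let $\widetilde\theta$ be any estimator. For $\epsilon\in(0,\epsilon_0]$, $n\ge n_0(\epsilon)$ and every $\psi$,*
$$\mathbb E\Big[\mathbf 1\{\widetilde\theta\in\Theta_n(\epsilon)\}\,\{Z_{\widetilde\theta}(\psi)-Z^*(\psi)\}^2\Big]\le C\epsilon^2\log(1/\epsilon)\,v(\psi). \tag{5}$$
*Suppose that $\mathbb P\{\widetilde\theta\in\Theta_n(\epsilon)\}\to1$ for every $\epsilon>0$. Then, for every $u>0$,*
$$\sup_{\psi:\,v(\psi)>0}\mathbb P\left(\frac{\mathbb E[\{Z_{\widetilde\theta}(\psi)-Z(\psi)\}^2\mid Y]}{v(\psi)}>1+u\right)\to0. \tag{6}$$
*Moreover, let $z$ be the standard normal quantile of order $1-\gamma/2$. The conditional probability given $Y$ that $Z(x)$ lies in $Z_{\widetilde\theta}(x)\pm z\,v_{\widetilde\theta}(x)^{1/2}$ tends to $1-\gamma$ in probability, uniformly over $x\in D_n$.*

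The range parameter need not be estimated consistently. If $\tau=0$, the predictor does not depend on $\phi$. Then (6) only requires a consistent smoothness estimate, at any speed, and a range in $[A^{-1},A]$.

If $f$ is itself Matérn, the hypothesis on $\widetilde\theta$ holds under the following conditions: $\widetilde\phi$ and $\widetilde\sigma^2$ are consistent, $\widetilde\sigma=0$ when $\tau=0$, $\widetilde\alpha\in[A^{-1},A]$, and $(\widetilde\beta-\nu)\log n\to0$ in probability. Theorem 3 therefore applies to maximum likelihood whenever these properties are available. Combining it with Theorem 1 gives a procedure that needs no parametric assumption.

**Corollary 1.** *Under (H1)–(H4), the conclusions of Theorem 3 hold for $\widehat\theta$. If $\widehat Z(x)$ denotes $Z_{\widehat\theta}(x)$ truncated to $[-n,n]$, then also*
$$\sup_{x\in D_n}\frac{\mathbb E\{\widehat Z(x)-Z(x)\}^2}{v(x)}\to1,\qquad\frac{\int_D\mathbb E\{\widehat Z(x)-Z(x)\}^2dx}{\int_Dv(x)\,dx}\to1 .$$

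The truncation only serves to control an event of exponentially small probability. We do not treat anisotropic spectral tails, or clustered sites in the absence of a nugget.

### 3.2 The case of power bounds only

Without a nugget, the optimal weights depend on frequencies that the design cannot resolve. Regular variation allows us to extrapolate to them. Knowing the order of decay of $f$ is not enough.

**Proposition 1.** *Let $d=1$, $\tau=0$, $x_i=i/n$ and $y_n=5/(4n)$. For any sequence of predictors $\widetilde Z_n$ based on $Y$, there is an even $f$ with $1/2\le(1+\omega^2)f(\omega)\le2$ such that*
$$\limsup_n\ \mathbb E\{\widetilde Z_n-Z(y_n)\}^2/v(y_n)>1 .$$

## Appendix A. Proof of Theorem 1

Constants $C,c$ may depend on $d,\bar\nu,A,f,\tau,c_0$. They never depend on $n,\epsilon,\theta,\psi,x$ or on a frequency level. Throughout, $n$ is large. Put
$$s=\nu+d/2,\qquad\eta_0=\min(\nu,1)/4,\qquad\mathcal T=[s-2\eta_0,s+2\eta_0]\subset(d/2,p).$$
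We write $\mathcal F$ for the Fourier transform, $\|\cdot\|_t$ for the norm of $H^t(\mathbb R^d)$, and $\langle\omega\rangle=(1+|\omega|^2)^{1/2}$. Let $Rw=(w(x_i))_{i\le n}$, so that $R^*\lambda=\sum_i\lambda_i\delta_{x_i}$. We use four standard facts.

*Potter's bounds* [1, Theorem 1.5.6]. For $\kappa>0$, $r\ge1$ and $u=\langle\omega\rangle/r$,
$$\big|\log\{f(\omega)/F(r)\}+2s\log u\big|\le C_\kappa+\kappa|\log u| . \tag{7}$$
The constant $C_\kappa$ can be replaced by $\kappa$ when $|\omega|$ and $r$ are large enough. In particular, if $w=b((\cdot-y)/r)$ with $b\in C_c^\infty$ fixed and $r\le1$, then
$$\int|\mathcal Fw|^2/f\le Cr^d/F(1/r). \tag{8}$$

*A sampling inequality.* Let $t\in\mathcal T$ and $r=2^{-j}$ with $j\le m$. Summing over the cubes of level $j$,
$$\frac{|Rw|^2}n\le Cr^d\sum_I\sup_Iw^2\le C\big(\|w\|_0^2+r^{2t}\|w\|_t^2\big). \tag{9}$$
The first inequality is (H3). For the second, rescale to unit cubes and pick one point in each. The reproducing kernel of $H^t$ decays exponentially, so its Gram matrix at these points has bounded row sums.

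*The Bramble–Hilbert lemma* [2, Chapter 4]. If $I$ is a cube of side $r$ and $w\in H^p(I)$, there is a polynomial $\pi$ of degree less than $p$ such that
$$r^{d/2}\sup_I|w-\pi|+r^k|w-\pi|_{H^k(I)}\le Cr^p|w|_{H^p(I)},\qquad0\le k\le p. \tag{10}$$

*Frequency splitting.* Let $w\in H^{t'}$ with $t'\le p$. Write $w=w_0+w_1$, where $\mathcal Fw_0$ is the restriction of $\mathcal Fw$ to $|\omega|\le1/r$. Then
$$\|w_0\|_p\le Cr^{t'-p}\|w\|_{t'},\qquad\|w_1\|_t\le r^{t'-t}\|w\|_{t'}\quad(0\le t\le t'). \tag{11}$$

**Lemma 1.** *For $j\le m$ and $0<u\le1$,*
$$S_j(f)\asymp nF(2^j),\qquad\mathbb P(|\widehat T_j/T_j-1|>u)\le2\exp(-c2^{jd}u^2).$$
*Moreover, with $r=2^{-j}$, as $j\to\infty$ and $\beta\to\nu$,*
$$S_j(\langle\cdot\rangle^{-2\beta-d})/S_j(f)=\{1+o(1)\}\,r^{2\beta+d}/F(1/r).$$

*Proof.* Let $\lambda=\sum_Ia_Ic_I$. The supports are disjoint, so $|\lambda|=|a|$. Take $w\in H^t$ with $t\in\mathcal T$, and split it as in (11). By (9), $|\lambda^\top Rw_1|\le C|a|\sqrt n\,r^t\|w\|_t$. Since $c_I$ annihilates polynomials of degree less than $p$, (10) gives
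$$|\lambda^\top Rw_0|\le C\sum_I|a_I|\sqrt{n_I}\,r^{p-d/2}|w_0|_{H^p(I)}\le C|a|\sqrt n\,r^t\|w\|_t .$$
Hence $\|R^*\lambda\|_{-t}\le C|a|\sqrt n\,r^t$. By (7), $f(\omega)\le CF(1/r)\sum_\pm(r\langle\omega\rangle)^{-2(s\pm\eta_0)}$. Therefore the covariance matrix of $(c_I^\top RZ)_I$ has operator norm at most $CnF(1/r)$.

For the lower bound, let $w$ be $\pi_I$ times a smooth cutoff at scale $r$ that equals one on $I$. Then $c_I^\top Rw$ is the length of the unnormalized residual, which is at least $c\sqrt{n_I}$ by (3). The Cauchy–Schwarz inequality and (8) give $\operatorname{Var}(c_I^\top RZ)\ge cnF(1/r)$. This proves the first claim.

The covariance matrix of $(c_I^\top Y)_I$ thus has trace $2^{jd}T_j$ and norm at most $CT_j$. The second claim is the deviation bound for weighted chi-square sums [13, Lemma 1].

Finally, Taylor's formula gives $|\mathcal FR^*c_I(\omega)|^2\le Cnr^d\min(1,|r\omega|^{2p})$. Hence
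$$\Big|\frac{S_j(\langle\cdot\rangle^{-2\beta-d})}{r^{2\beta+d}}-\frac{S_j(f)}{F(1/r)}\Big|\le Cn\int\min(1,|y|^{2p})\Big|(r^2+|y|^2)^{-\beta-d/2}-\frac{f(y/r)}{F(1/r)}\Big|dy .$$
The integral tends to zero by (7) and dominated convergence, while $S_j(f)/F(1/r)\asymp n$. ∎

*Proof of Theorem 1.* Consider the event that $|\widehat T_j/T_j-1|\le2^{-Jd/8}$ for all $J/2\le j\le m$. By Lemma 1, its complement has probability at most $\exp(-n^c)$. We work on this event, where all the $o(1)$ terms below have deterministic bounds.

If $\tau=0$, then $T_{m-k}/T_m\ge c2^{sk}$ by (7). So $|\widehat J-J|\le C$ and $\widehat\sigma=0$.

If $\tau>0$, then $T_m=\tau^2\{1+o(1)\}$. For a large constant $k_0$, we have $T_j\le3\tau^2/2$ for $j\ge J+k_0$, and $T_{J-k_0}\ge3\tau^2$. So again $|\widehat J-J|\le C$, and $\widehat\sigma^2=\tau^2\{1+o(1)\}$.

In both cases $\widehat T_{\widehat J-kL}\asymp nF(2^{\widehat J-kL})$ for $k=0,1,2$. By (7), the ratio in (2) equals $2^{2sL\{1+o(1)\}}$. Thus $\widehat\nu=\nu+o(1)$.

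Also $\widehat T_{\widehat J}-\widehat\sigma^2=S_{\widehat J}(f)\{1+o(1)\}$. The last part of Lemma 1 then gives $\widehat\phi\,r^{2\widehat\nu+d}/F(1/r)=1+o(1)$ for $r=2^{-\widehat J}$. Since $r\asymp h$, regular variation allows us to replace $r$ by $h$. ∎

## Appendix B. Proofs of Theorems 2 and 3

We represent the variable $Z(\psi)+a^\top\varepsilon$ by the pair $z=(\psi,a)$, and allow $\psi$ to be a real distribution. If $\tau=0$, the component $a$ is omitted throughout. Define the Hilbert norms
$$\|z\|_*^2=\int|\mathcal F\psi|^2f+\tau^2|a|^2,\qquad\|z\|_\theta^2=\int|\mathcal F\psi|^2g_\theta+\sigma^2|a|^2 .$$
Linear combinations of the data form the space $\mathcal G=\{(R^*\lambda,\lambda):\lambda\in\mathbb R^n\}$. Let $P_*$ and $P_\theta$ be the orthogonal projections onto $\mathcal G$ for the two norms. The kriging errors are
$$e_*=(\mathrm{Id}-P_*)(\psi,0),\qquad e_\theta=(\mathrm{Id}-P_\theta)(\psi,0).$$
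Thus $v(\psi)=\|e_*\|_*^2$ and $v_\theta(\psi)=\|e_\theta\|_\theta^2$, and the true risk of $Z_\theta(\psi)$ is $\|e_\theta\|_*^2$.

Let $\mathcal A_0=\{|\omega|<2\}$ and $\mathcal A_j=\{2^j\le|\omega|<2^{j+1}\}$ for $j\ge1$. The operator $\Delta_j$ restricts $\mathcal F\psi$ to $\mathcal A_j$. It keeps $a$ if $j=J$ and sets it to zero otherwise. So *block $J$ contains the noise*, and the $\Delta_j$ are orthogonal projections for all our norms. Put
$$\|z\|_{(t)}^2=\sum_j2^{-2tj}\int_{\mathcal A_j}|\mathcal F\psi|^2+nh^{2t}|a|^2\asymp\|\psi\|_{-t}^2+nh^{2t}|a|^2 .$$
By the definitions of $h$ and $\Theta_n$, for $t\in\mathcal T$ and $\theta\in\Theta_n(\eta_0)$,
$$\|\Delta_jz\|_*\asymp F(2^j)^{1/2}2^{tj}\|\Delta_jz\|_{(t)},\qquad\|z\|_\theta\asymp\phi^{1/2}\|z\|_{(\beta+d/2)}. \tag{12}$$
With (7), this gives, for any operator $T$ and any $\kappa>0$,
$$\|\Delta_jT\Delta_k\|_*\le C_\kappa2^{(\kappa+|t-s|)|j-k|}\|\Delta_jT\Delta_k\|_{(t)}. \tag{13}$$
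We also use Schur's test: if $\|\Delta_jT\Delta_k\|\le b_{j-k}$ for all $j,k$, then $\|T\|\le\sum_lb_l$.

The first lemma provides a projection onto $\mathcal G$ that is not orthogonal but is stable for a range of norms. It is proved in Appendix D.

**Lemma 2.** *There are a projection $\Pi$ onto $\mathcal G$ and a linear map $\Lambda$ such that, for all $t\le t'$ in $\mathcal T$:*

(i) $\|\Pi z\|_{(t)}\le C\|z\|_{(t)}$;

(ii) $\|\Lambda z\|_{(t')}\le Ch^{t'-t}\|z\|_{(t)}$, *and $\Lambda z=(\mathrm{Id}-\Pi)z$ when the first component of $z$ is a measure on $D$;*

(iii) $\|\Lambda(\delta_x,0)\|_{(t)}\le Ch^{t-d/2}$ *for $x\in D$.*

The next lemma is the main step. Its proof combines the Kerzman–Stein formula [10] with the conjugation argument of Combes and Thomas [3].

**Lemma 3.** *There are $\eta\in(0,\eta_0/4]$ and $\epsilon_0\in(0,\eta/16]$ such that, for all $\theta\in\Theta_n(\epsilon_0)$,*
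$$\|\Delta_jP_\theta\Delta_k\|_*\le C2^{-\eta|j-k|}.$$

*Proof.* Let $\theta\in\Theta_n(\eta_0)$ and $t=\beta+d/2$. Lemma 2(i), applied at $t\pm\eta_0$, and (12) give
$$\|\Delta_j\Pi\Delta_l\|_\theta\le C2^{-\eta_0|j-l|}. \tag{14}$$
The same bound holds for the adjoint $\Pi^\dagger$ with respect to $\|\cdot\|_\theta$.

Let $U=\mathrm{Id}+\Pi-\Pi^\dagger$. Since $\Pi-\Pi^\dagger$ is skew-adjoint, $U$ is invertible and $\|U^{-1}\|_\theta\le1$. We have $P_\theta\Pi=\Pi$ and $P_\theta\Pi^\dagger=(\Pi P_\theta)^\dagger=P_\theta$. Hence $P_\theta U=\Pi$, that is, $P_\theta=\Pi U^{-1}$.

Fix $k$, an integer $M$, and $0<\eta_1\le\eta_0/2$. Let $W=\sum_j2^{\eta_1\min(|j-k|,M)}\Delta_j$. By (14) and Schur's test,
$$\|W\Pi W^{-1}-\Pi\|_\theta\le C\sum_{l\in\mathbb Z}2^{-\eta_0|l|}(2^{\eta_1|l|}-1)\le C\eta_1,$$
and likewise for $\Pi^\dagger$. Choose $\eta_1$ so small that $\|WUW^{-1}-U\|_\theta\le1/2$. Then $\|WU^{-1}W^{-1}\|_\theta\le2$, and so $\|WP_\theta W^{-1}\|_\theta\le C$.

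Taking $M\ge|j-k|$ gives $\|\Delta_jP_\theta\Delta_k\|_\theta\le C2^{-\eta_1|j-k|}$. Now apply (12) and (13) with $\kappa=\eta_1/4$, and set $\eta=\eta_1/2$ and $\epsilon_0=\eta/16$. ∎

We may decrease $\epsilon_0$ below without further mention.

**Lemma 4.** *For $\theta\in\Theta_n(\epsilon_0)$ and every measure $\psi$ on $D$,*
$$\|\Delta_je_\theta\|_*\le C2^{-\eta(J-j)_+}\|e_\theta\|_* . \tag{15}$$
*If $\psi=\delta_x$, then also*
$$\|\Delta_je_\theta\|_*\le C2^{-\eta|j-J|}V_n^{1/2}. \tag{16}$$

*Proof.* Let $\zeta=(\mathrm{Id}-\Pi)e_\theta$. By Lemma 2(ii), $\zeta=\Lambda e_\theta=\Lambda(\psi,0)$. Since $\Pi e_\theta\in\mathcal G$, we have $e_\theta=(\mathrm{Id}-P_\theta)\zeta$. Lemma 2(i), (13) and Schur's test give $\|\zeta\|_*\le C\|e_\theta\|_*$.

Let $j\le J$. Use Lemma 2(ii) with $t'=s+\eta_0$, taking $t=s-\eta_0$ if $k\le J$ and $t=s+\eta_0$ if $k>J$. This gives
$$\|\Delta_j\Lambda\Delta_k\|_{(s)}\le C2^{-\eta_0(J-j)-\eta_0|k-J|}.$$
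Apply (13) with $\kappa=\eta_0/2$ and sum over $k$. Together with the bound on $\|\zeta\|_*$, we obtain, for all $j$,
$$\|\Delta_j\zeta\|_*\le C2^{-\eta_0(J-j)_+/2}\|e_\theta\|_* .$$
If $\psi=\delta_x$, Lemma 2(iii) at $t=s\pm\eta_0$, together with (12) and (7), gives
$$\|\Delta_j\zeta\|_*\le C2^{-\eta_0|j-J|/2}V_n^{1/2}.$$
Both claims now follow from $e_\theta=(\mathrm{Id}-P_\theta)\zeta$ and Lemma 3, because $\eta<\eta_0/2$. ∎

We now compare $\theta\in\Theta_n(\epsilon_0)$ with a second model $(g',\sigma'^2)$. This is either the true model or another element of $\Theta_n(\epsilon_0)$. Let $P'$ and $e'$ be its projector and its kriging error. Let $N$ multiply $\mathcal F\psi$ by $g'/g_\theta$, and $a$ by $\sigma'^2/\sigma^2$. Let $o_{jk}$ be the oscillation of $\log N$ over the union of blocks $j$ and $k$. The following identity is in the spirit of the commutator estimates of [20].

**Lemma 5.** *With $K=N^{-1}P_\theta N-P_\theta$,*
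$$e_\theta-e'=P'Ke_\theta,\qquad\|\Delta_jK\Delta_k\|_*\le C2^{-\eta|j-k|}(e^{2o_{jk}}-1).$$

*Proof.* Since $e_\theta-e'\in\mathcal G$ and $P'e'=0$, we have $e_\theta-e'=P'e_\theta$. For $y\in\mathcal G$,
$$\langle e_\theta,y\rangle'=\langle Ne_\theta,y\rangle_\theta=\langle P_\theta Ne_\theta,y\rangle_\theta=\langle N^{-1}P_\theta Ne_\theta,y\rangle' .$$
All these vectors have finite norm in the relevant space. Indeed, finite measures have bounded Fourier transforms, and $g'^2/g_\theta$ and $g_\theta^2/g'$ are integrable. As $P_\theta e_\theta=0$, the identity follows.

Multiplying $N$ by a constant does not change $K$. So we may assume $|\log N|\le o_{jk}$ on the two blocks. Write $K=(N^{-1}-\mathrm{Id})P_\theta N+P_\theta(N-\mathrm{Id})$ and apply Lemma 3. ∎

*Proof of Theorem 2.* Take the true model as the second model. By (7) and the definition of $\Theta_n(\epsilon)$, there is $j_0=j_0(\epsilon)$ such that, for large $n$,
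$$e^{2o_{jk}}\le C2^{\eta|j-k|/2}\ \text{ for all }j,k,\qquad o_{jk}\le C\epsilon(1+|j-k|)\ \text{ for }j,k\ge j_0. \tag{17}$$
The noise coordinate is included here, because $|\log N|\le C\epsilon$ on the whole of block $J$.

By Lemma 5 and Schur's test, the blocks with $j,k\ge j_0$ contribute at most $C\epsilon\|e_\theta\|_*$ to $\|Ke_\theta\|_*$. By (15), the other blocks contribute at most
$$C\sum_{\min(j,k)<j_0}2^{-\eta|j-k|/2}\|\Delta_ke_\theta\|_*\le C_\epsilon\sum_k2^{-\eta k/2-\eta(J-k)_+}\|e_\theta\|_*\le C_\epsilon h^{\eta/2}\|e_\theta\|_* .$$
Hence $\|e_\theta-e_*\|_*\le C\epsilon\|e_\theta\|_*$ for $n\ge n_0(\epsilon)$. Since $\|e_\theta\|_*^2=v(\psi)+\|e_\theta-e_*\|_*^2$, we get, for small $\epsilon_0$,
$$\|e_\theta-e_*\|_*^2\le C\epsilon^2v(\psi). \tag{18}$$
This proves (4).

Now let $\psi=\delta_x$. On block $j$ we have $|\log N|\le o_{jJ}+C\epsilon$. By (16) and (17),
$$\big|\|e_\theta\|_\theta^2-\|e_\theta\|_*^2\big|\le\sum_j\sup_{\text{block }j}|N^{-1}-1|\;\|\Delta_je_\theta\|_*^2\le(C\epsilon+C_\epsilon h^\eta)V_n .$$
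Also $v(x)\le\|e_\theta\|_*^2\le CV_n$ by (16). With (18), this gives $|v_\theta(x)-v(x)|\le C\epsilon V_n$.

For the lower bound, let $x\in D_n$. Let $w$ be a smooth bump of width $ch$ with $w(x)=1$. If $\tau=0$, choose $c$ so that $Rw=0$. For any $\lambda\in\mathbb R^n$,
$$1=\langle\delta_x-R^*\lambda,w\rangle+\lambda^\top Rw .$$
By (8), $\int|\mathcal Fw|^2/f\le C/V_n$. If $\tau>0$, then also $|Rw|^2/\tau^2\le Cnh^d/\tau^2\le C/V_n$. Taking the optimal $\lambda$, the Cauchy–Schwarz inequality gives $1\le Cv(x)/V_n$. ∎

*Proof of Theorem 3.* Use on $\Theta_n(\epsilon)$ the coordinates
$$\vartheta=\big(\beta,\ \alpha,\ \log\{\phi h^{2\beta+d}/F(1/h)\},\ \log(\sigma^2/\tau^2)\big),$$
omitting the last one if $\tau=0$. They range over a bounded box.

For two elements $\theta,\theta'$ of $\Theta_n(\epsilon)$, we have on block $j$
$$\log N=2(\beta-\beta')(j-J)\log2+O(|\vartheta-\vartheta'|).$$
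Thus $o_{jk}\le C|\vartheta-\vartheta'|(1+|j-k|)$ and $e^{2o_{jk}}\le C2^{\eta|j-k|/2}$. Lemma 3 shows that $\|P_{\theta'}\|_*\le C$. Lemma 5, Schur's test and (4) therefore give
$$\|e_\theta-e_{\theta'}\|_*\le C|\vartheta-\vartheta'|\,v(\psi)^{1/2}.$$

If $v(\psi)=0$, then (5) follows from (18). Otherwise, consider the continuous centered Gaussian process $\xi_\theta=\{Z_\theta(\psi)-Z^*(\psi)\}/v(\psi)^{1/2}$ on $\Theta_n(\epsilon)$. By (18), its standard deviation is at most $C\epsilon$. By the last display, its covering numbers at radius $u$ are at most $(C/u)^4$. Dudley's entropy bound [4] and Gaussian concentration yield
$$\mathbb E\sup_\theta\xi_\theta^2\le C\epsilon^2+C\Big(\int_0^{C\epsilon}\sqrt{\log(C/u)}\,du\Big)^2\le C\epsilon^2\log(1/\epsilon).$$
This proves (5).

Given $Y$, the variable $Z(\psi)$ has law $N(Z^*(\psi),v(\psi))$. So the ratio in (6) equals $1+\xi_{\widetilde\theta}^2$, and (6) follows from (5) and Markov's inequality.

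The conditional coverage equals $\Phi(\xi_{\widetilde\theta}+z\rho)-\Phi(\xi_{\widetilde\theta}-z\rho)$, where $\Phi$ is the standard normal distribution function and $\rho^2=v_{\widetilde\theta}(x)/v(x)$. By Theorem 2, $\rho\to1$ in probability, uniformly on $D_n$. Since $\xi_{\widetilde\theta}\to0$ in the same sense, the coverage tends to $1-\gamma$. ∎

*Proof of Corollary 1.* The first assertion follows from Theorems 1 and 3. For the second, note that truncation reduces the error when $|Z(x)|\le n$. Hence (5), Theorem 1 and the Cauchy–Schwarz inequality give, for large $n$ and all $x\in D$,
$$v(x)\le\mathbb E\{\widehat Z(x)-Z(x)\}^2\le\{1+C\epsilon^2\log(1/\epsilon)\}\,v(x)+\exp(-n^{c}).$$
On $D_n$ we have $v(x)\ge cV_n\ge n^{-C}$. For small $c_0$, the set $D_n$ has volume at least $1/2$, so $\int_Dv\ge n^{-C}$ as well. Let $n\to\infty$ and then $\epsilon\to0$. ∎

## Appendix C. Proof of Proposition 1

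Let $b\ge0$ be a nonzero smooth bump with small support around zero. Put
$$b_1(u)=b(u-\pi)-b(u-3\pi),\qquad p_n(\omega)=cn^{-2}\{b_1(\omega/n)+b_1(-\omega/n)\}.$$
The function $p_n$ is supported in $2n\le|\omega|\le10n$. For $n_k=10^k$ and signs $\varsigma_k=\pm1$, define
$$f_\varsigma=(1+\omega^2)^{-1}+\sum_{k\ge1}\varsigma_kp_{n_k}.$$
The supports are disjoint, so $f_\varsigma$ satisfies the required bounds if $c$ is small.

Take $n=n_k$. By periodicity, $\int e^{i\omega l/n}p_n(\omega)\,d\omega=0$ for all integers $l$. So the law of $Y$ does not depend on $\varsigma_k$. On the other hand, flipping $\varsigma_k$ changes $\operatorname{Cov}(Z(y_n),Y_2-Y_1)$ by
$$\pm\frac{4c}n\int\{\cos(3u/4)-\cos(u/4)\}\,b_1(u)\,du .$$
The expression in braces equals $-\sqrt2$ at $\pi$ and $\sqrt2$ at $3\pi$, so the integral is not zero.

Let $Z_+^*$ and $Z_-^*$ be the optimal predictors of $Z(y_n)$ for the two values of $\varsigma_k$. Each has the same covariance with $Y_2-Y_1$ as $Z(y_n)$ has under the corresponding model. Since $\operatorname{Var}(Y_2-Y_1)\le C/n$, we get $\mathbb E(Z_+^*-Z_-^*)^2\ge c/n$. Also $v(y_n)\le\operatorname{Var}\{Z(y_n)-Y_1\}\le C/n$.

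Consequently, for at least one of the two signs, the relative excess risk $\mathbb E(\widetilde Z_n-Z_\pm^*)^2/v(y_n)$ is at least some $c'>0$. Now draw the signs independently and uniformly. For each $k$, the relative excess risk at $n_k$ is at least $c'$ with probability at least $1/2$. By Fatou's lemma, this happens for infinitely many $k$ with probability at least $1/2$. Any such sequence of signs gives the required $f$. ∎

## Appendix D. Technical lemma

*Proof of Lemma 2.* We build a local smoother and then pass to its adjoint. The construction uses standard tools of scattered data approximation; see [30] for related estimates.

**A local smoother.** For $y\in\mathbb R^n$ and a cube $I$ of level $J$, let $\pi_I^y$ be the least squares polynomial of degree less than $p$ fitted to the values $y_i$ with $x_i\in I$. By (3),
$$\sup_I|\pi_I^y|^2\le Cn_I^{-1}\sum_{x_i\in I}y_i^2 .$$
Let $(\chi_I)$ be a smooth partition of unity on $D$, with $\chi_I$ supported in the concentric cube $2I$ and with derivatives of order $k$ bounded by $Ch^{-k}$. Put $q_0y=\sum_I\chi_I\pi_I^y$.

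If $\tau>0$, set $q=q_0$. If $\tau=0$, set
$$qy=q_0y+\sum_i\{y_i-q_0y(x_i)\}\,b\big(An^{1/d}(\cdot-x_i)\big),$$
where $b$ is smooth, $b(0)=1$, and $b$ vanishes outside the ball of radius $1/2$. In this case (H4) gives $h\asymp n^{-1/d}$ and $qy(x_i)=y_i$.

In both cases, the derivatives of order $k\le p$ satisfy
$$\sup_I|\partial^kqy|^2\le Ch^{-2k}(nh^d)^{-1}\sum_{x_i\in5I}y_i^2. \tag{19}$$
Moreover, $qy=\pi$ on $I$ whenever $y$ agrees on $5I$ with a polynomial $\pi$ of degree less than $p$. Apply (10) on $5I$ and sum over the cubes. This yields
$$\|w-qRw\|_{H^k(D)}\le Ch^{p-k}\|w\|_p,\qquad0\le k\le p. \tag{20}$$

**Extension to $\mathbb R^d$.** Let $\mathrm{Ext}$ be an extension operator that is bounded from $H^k(D)$ to $H^k(\mathbb R^d)$ for all $0\le k\le p$ [22, Chapter VI]. Define
$$Q=\mathrm{Ext}\circ q,\qquad\mathcal Ew=\mathrm{Ext}(w|_D),\qquad B=\mathcal E-QR .$$
By interpolation, $\mathcal E$ is bounded on $H^t$ for $0\le t\le p$. From (19) and (20) we get, for the same $t$,
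$$\|Qy\|_t\le Ch^{-t}n^{-1/2}|y|,\qquad\|Bw\|_t\le Ch^{p-t}\|w\|_p. \tag{21}$$

Let $t'\in\mathcal T$ and $0\le t\le t'$, and split $w$ as in (11) with $r=h$. The second bound in (21) handles $w_0$. The first bound, (9) and the boundedness of $\mathcal E$ handle $w_1$. Thus
$$\|Bw\|_t\le Ch^{t'-t}\|w\|_{t'}. \tag{22}$$
Combining (9) with (21) and (22), we obtain, for $t\in\mathcal T$ and $x\in D$,
$$|RBw|\le C\sqrt n\,h^t\|w\|_t,\qquad|RQy|\le C|y|, \tag{23}$$
$$|Bw(x)|\le Ch^{t-d/2}\|w\|_t,\qquad|Qy(x)|\le C(nh^d)^{-1/2}|y|. \tag{24}$$

**The projection.** For $z=(\psi,a)$, put $\psi'=\psi-R^*a$ and $\lambda=a+Q^*\psi'$. Define
$$\Pi z=(R^*\lambda,\lambda),\qquad\Lambda z=(B^*\psi',-Q^*\psi').$$
If $\tau=0$, take $a=0$ and drop the second components.

The map $\Pi$ takes values in $\mathcal G$ and fixes $\mathcal G$. For $\tau>0$ this holds because $\psi'=0$ on $\mathcal G$. For $\tau=0$ it holds because $RQ=\mathrm{Id}$. Since $\mathcal Ew=w$ on $D$, a direct computation gives
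$$(\mathrm{Id}-\Pi)z=\Lambda z+\big((\mathrm{Id}-\mathcal E)^*\psi,\,0\big). \tag{25}$$
The last term vanishes when $\psi$ is a measure on $D$.

By duality, (21)–(23) give
$$\|B^*\psi'\|_{-t'}\le Ch^{t'-t}\|\psi\|_{-t}+C\sqrt n\,h^{t'}|a|,\qquad|Q^*\psi'|\le Ch^{-t}n^{-1/2}\|\psi\|_{-t}+C|a| .$$
This proves (ii). Part (i) follows from (ii), (25) and the boundedness of $\mathcal E$. Part (iii) is the dual form of (24). ∎
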